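\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\RG}{R_{\mathsf{GCP}}}
\newcommand{\CS}{C_{\mathsf{Sem}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

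\begin{document}

\title{Wiretap Channels with Non-Causal State Information:\\ A Better Lower Bound, and No Finite-Letter Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the state-dependent (SD) wiretap channel (WTC) whose encoder knows the state sequence non-causally. The best known lower bound on its secrecy capacity is due to Goldfeld, Cuff and Permuter (GCP). We derive a sequence of computable lower bounds that starts at the GCP bound and adds the information carried by the way time slots are grouped. The second bound in the sequence gives the exact capacity of a class of channels on which the GCP bound is short by a factor approaching 2, and on which none of its finite multi-letter extensions is tight. We then prove that no bound of this kind is tight in general. For certain fixed alphabets, the secrecy capacity is not definable in the real exponential field. Hence it is not given by any formula with finitely many auxiliary random variables of bounded cardinality. The achievability results hold under semantic security and the converses under weak secrecy.
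\end{abstract}

\section{Introduction}\label{SEC:intro}

Gelfand and Pinsker (GP) \cite{GP} found the capacity of a state-dependent (SD) channel with non-causal channel state information (CSI) at the encoder. Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK} found the secrecy capacity of the wiretap channel (WTC). Both capacities are given by single-letter formulas with one auxiliary random variable. This paper concerns the model that combines the two, the SD-WTC with non-causal encoder CSI, and asks whether its capacity has a formula of the same kind.

Progress on this model has come from a series of lower bounds. Chen and Han Vinck \cite{CHV} merged GP coding and wiretap coding in a single layer. Chia and El Gamal \cite{ChiaEG} showed that extracting a key from the state can do better. Prabhakaran, Eswaran and Ramchandran \cite{PER} used a superposition code whose inner layer is independent of the state, and Goldfeld, Cuff and Permuter (GCP) \cite{GCP} allowed that layer to depend on the state. The GCP rate is the current benchmark. The later message--key region of Bunin \emph{et al.} \cite{Bunin} reduces to it when the key rate is zero; see also \cite{HanSasaki}. To our knowledge, no channel was known on which it falls below capacity.

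Our first result is a sequence of computable lower bounds $R_1,R_2,\ldots$, of which $R_1$ is the GCP bound. The encoder splits the time slots into groups of size $k$ and makes the letters in each group dependent, so that the grouping itself carries information. In particular, the state of one slot can serve as the noise that confuses the eavesdropper in another. We give a class of channels whose capacity equals $R_2$. On this class the ratio of capacity to the GCP bound comes arbitrarily close to 2, and the GCP bound remains loose when applied to blocks of any fixed length.

One would like to continue until some such formula is tight for every channel. Our second result shows that this is impossible. We construct channels with fixed alphabets and two real parameters $\pi$ and $p$. The slope of their capacity at $p=0$ meets the curve $\eta\pi^2\ln(1/\pi)$, where $\eta$ is a constant, exactly when $\pi\in\{\frac12,\frac14,\frac18,\ldots\}$. By a theorem of Wilkie \cite{Wilkie}, no finite combination of entropies and finite-dimensional optimizations can single out an infinite discrete set.

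Particular single-letter bounds are known to be loose in other problems, including the Han--Kobayashi region \cite{NXY} and, recently, Marton's region \cite{HLL}. Each such result excludes one formula. For channels with memory, Agarwal \cite{Agarwal} excluded a whole class of finite-letter formulas by an undecidability argument. We know of no earlier result that excludes all of them for the capacity of a discrete memoryless channel model. The idea of ruling out finite descriptions by the tameness of definable sets was pursued for almost-entropic regions in \cite{GMM}. Our converse uses the wringing technique of Dueck \cite{Dueck} and Ahlswede \cite{Ahlswede}, and the fact, due to FitzGerald and Horn \cite{FH}, that fractional entrywise powers do not preserve positive semidefiniteness.

Section \ref{SEC:prelim} fixes notation. Section \ref{SEC:main} describes the model and states the two theorems. Section \ref{SEC:examples} presents the two families of channels and compares our bound with the benchmark. The theorems are proved in Sections \ref{SEC:proof1} and \ref{SEC:proof2}, and Section \ref{SEC:summary} concludes.

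\section{Notations and Preliminaries}\label{SEC:prelim}

Logarithms are natural unless marked otherwise, and $[n]=\{1,\ldots,n\}$. Vectors are written $\bO$ or $O^n$, and $O_\cE=(O_i)_{i\in\cE}$. Relative entropy is $\D(\cdot\|\cdot)$, and $\dd(x\|y)$ is its value for Bernoulli distributions with means $x$ and $y$. The \emph{$t$-thinning} of a binary vector keeps each 1 independently with probability $t$ and otherwise turns it into 0.

In each converse we fix a \emph{reference distribution} $\mathsf{Q}$, under which the channel uses are independent, and write
\begin{equation}
\D[O|\Omega]\triangleq\sum_\omega \PP(\Omega=\omega)\,\D\big(P_{O|\Omega=\omega}\big\|\mathsf{Q}_O\big).
\end{equation}
The argument $\Omega$ is omitted when it is constant. We use the data processing inequality for this quantity, and the identities
\begin{subequations}\label{EQ:rules}
\begin{align}
\D[O|\Omega,\Omega']&=\D[O|\Omega]+I(O;\Omega'|\Omega),\label{EQ:rule1}\\
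\D[O,O'|\Omega]&=\D[O|\Omega]+\D[O'|\Omega,O],\label{EQ:rule2}
\end{align}
\end{subequations}
where \eqref{EQ:rule2} requires $O$ and $O'$ to be independent under $\mathsf{Q}$. We also need three standard facts.
\begin{enumerate}
\item[F1)] Let $S^n$ have independent entries. Let $\cE$ contain each index independently with probability $t$, independently of $(S^n,\Omega)$. Then $I(S_\cE;\Omega|\cE)\le tI(S^n;\Omega)$. This follows from the chain rule, since $I(S_i;\Omega|S_{\mathcal{I}})\le I(S_i;\Omega|S^{i-1})$ for $\mathcal{I}\subseteq[i-1]$.
\item[F2)] If two length-$n$ vectors over a fixed alphabet differ in $o(n)$ places on average, then the conditional entropy of either one given the other is $o(n)$. This is Fano's inequality, applied to each coordinate.
\item[F3)] If $\mu$ is a distribution on $\{0,1\}^n$ and $\nu$ is a product distribution, then they have a coupling with expected Hamming distance at most $\sqrt{n\D(\mu\|\nu)}$ \cite{Marton}.
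\end{enumerate}

\section{Wiretap Channels with Non-Causal Encoder CSI}\label{SEC:main}

\subsection{Problem Setup}

An SD-WTC is a pair $\K=(p_S,p_{Y,Z|X,S})$ on finite alphabets $\mathcal{S},\mathcal{X},\mathcal{Y},\mathcal{Z}$. The state sequence $\bS\sim p_S^n$ is independent of the message $M$, which takes $\lceil e^{nR}\rceil$ values. A stochastic encoder maps $(M,\bS)$ to $\mathbf{X}$. The memoryless channel delivers $\bY$ to the receiver and $\bZ$ to the eavesdropper.

\begin{definition}[SS-Capacity]
A rate $R$ is achievable under semantic security (SS) if there are codes for which, as $n\to\infty$, the maximal error probability and $\max_{p_M}I(M;\bZ)$ both vanish. The supremum of such rates is $\CS(\K)$.
\end{definition}

The benchmark is the following result \cite[Theorem 1]{GCP}:
\begin{equation}\label{EQ:GCP}
\CS(\K)\ge\RG(\K)\triangleq\max\min\Big\{I(V;Y|U)-I(V;Z|U),\ I(U,V;Y)-I(U,V;S)\Big\}.
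\end{equation}
The maximum is over $p_{U,V,X|S}$ on finite alphabets with $I(U;Y)\ge I(U;S)$, and it is attained with alphabets of bounded size.

Let $\K^n$ be the channel formed by $n$ uses of $\K$. Applying \eqref{EQ:GCP} to $\K^n$ gives one direction of
\begin{equation}\label{EQ:regularized}
\CS(\K)=\sup_n\tfrac1n\RG(\K^n).
\end{equation}
For the other, take $U$ constant and $V=M$ uniform, and use Fano's inequality. Only $I(M;\bZ)=o(n)$ is needed for this, so $\CS$ is also the weak-secrecy capacity.

\subsection{Main Results}

Fix $k\ge1$. Let $q$ be a distribution of $(U,V,S^k,X^k)$ on finite alphabets such that
\begin{equation}\label{EQ:average}
\frac1k\sum_{i=1}^kq_{S_i}=p_S.
\end{equation}
The states $S_1,\ldots,S_k$ need not be independent or identically distributed. Pass $(S^k,X^k)$ through the channel to get $(Y^k,Z^k)$. Let $\tau$ be uniform on $[k]$ and independent of everything else, and set $(S,X,Y,Z)=(S_\tau,X_\tau,Y_\tau,Z_\tau)$ and $\tilde V=(V,\tau)$. For $O\in\{S,Y,Z\}$ define
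\begin{equation}
\Gamma(O)\triangleq\frac1k\Big[\sum_{i=1}^kH(O_i|U,V)-H(O^k|U,V)\Big],
\end{equation}
and let
\begin{equation}\label{EQ:Rk}
R_k(q)\triangleq\min\left\{\begin{aligned}
&I(\tilde V;Y|U)-I(\tilde V;Z|U)+\Gamma(Y)-\Gamma(Z),\\
&I(U,\tilde V;Y)-I(U,\tilde V;S)+\Gamma(Y)-\Gamma(S)
\end{aligned}\right\}.
\end{equation}

\begin{theorem}[SS-Capacity Lower Bound]\label{TM:bound}
For every SD-WTC $\K$ and every $k\ge1$,
\begin{equation}
\CS(\K)\ \ge\ R_k(\K)\triangleq\max_{q:\ I(U;Y)\ge I(U;S)}R_k(q)\ \ge\ R_1(\K)=\RG(\K).
\end{equation}
It suffices to take $|\mathcal{U}|\le|\mathcal{S}||\mathcal{X}|+3$ and $|\mathcal{V}|\le|\mathcal{S}||\mathcal{X}|+2$.
\end{theorem}

The proof is in Section \ref{SEC:proof1}. Proposition \ref{PROP:swap} below shows that $R_2$ can exceed $\frac1n\RG(\K^n)$ for every $n$ at once.

\begin{remark}[Interpretation of the New Terms]
For $k=2$ we have $\Gamma(O)=\frac12I(O_1;O_2|U,V)$. The codeword specifies which slots are paired. A terminal that sees dependence within pairs learns $\Gamma$ nats per slot about the pairing. Thus $\Gamma(Y)$ is a gain, $\Gamma(Z)$ is a leakage, and $\Gamma(S)$ is the cost of finding a pairing that fits the state sequence.
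\end{remark}

To state the second result we must say what a formula is; see \cite{Korner,Li} for discussions of this question. For fixed alphabets, regard $\K$ as a point of a Euclidean space.

\begin{definition}[Finite-Letter Formula]\label{DEF:formula}
A real function of $\K$ is a \emph{finite-letter formula} if its graph is definable in the real exponential field. That is, the graph is described by a finite expression built from real variables and constants, $+$, $\times$, $\exp$, $=$, $<$, Boolean connectives, and quantifiers over the reals.
\end{definition}

Entropy is definable, and so are suprema and infima over definable sets. The definition therefore covers every expression formed from information measures of finitely many random variables with bounded alphabets. Any finite nesting of maxima and minima is allowed, under any Markov or entropic constraints. The number of variables and their cardinalities may depend arbitrarily on the channel alphabets. In particular, $\frac1nR_k(\K^n)$ is a finite-letter formula for all $k$ and $n$.

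\begin{theorem}[No Finite-Letter Formula]\label{TM:noformula}
There are finite alphabets $\mathcal{S},\mathcal{X},\mathcal{Y},\mathcal{Z}$, with $|\mathcal{S}|=3$, on which $\K\mapsto\CS(\K)$ is not a finite-letter formula.
\end{theorem}

The proof is in Section \ref{SEC:proof2}. It follows that every finite-letter lower or upper bound on $\CS$, including those of Theorem \ref{TM:bound}, is loose for some channel.

\begin{remark}[Scope]
The cardinality bounds in Definition \ref{DEF:formula} matter. Li \cite{Li} showed that many capacity regions have first-order descriptions if one may quantify over random variables with unbounded alphabets. Theorem \ref{TM:noformula} does not exclude such descriptions, and it does not assert that $\CS$ is uncomputable.
\end{remark}

\section{Special Cases and Examples}\label{SEC:examples}

\subsection{An Anchored Eavesdropper}

Both examples use the same channel to the eavesdropper. The input is $X=(A,W)$, with $A\in[N]$ and $W\in\mathcal{W}$. Let $r$ be a distribution on $\mathcal{W}$ whose values are positive multiples of $1/g$, and partition $\mathbb{Z}_g$ into cells of sizes $g\,r(w)$, $w\in\mathcal{W}$. The channel draws $\tilde W$ uniformly from the cell of $W$, draws $B=(B_1,\ldots,B_N)$ uniformly from $\mathbb{Z}_g^N$, and outputs
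\begin{equation}\label{EQ:anchor}
Z=\big(B,\ \tilde W+B_A\big).
\end{equation}
Under the reference distribution, $S\sim p_S$, $A$ is uniform, $W\sim r$, and the three are independent. Then $Z$ is uniform and independent of $A$.

The receiver will see $A$ without noise. To keep $A$ secret, the encoder must make $\bW$ close to i.i.d.\ given the message, although $\bW$ may depend on $\bS$ in any way. The next lemma quantifies this.

\begin{lemma}[Anchoring]\label{LEM:anchor}
Let $O$ be the output of a channel with input $W$ such that $\D[O]\ge c\,\D[W]$ for every input distribution, where $0<c\le1$. Let $N\ge23g^{1-c}/c$. Then for every $n$ and every distribution of $(\Omega,A^n,W^n)$,
\begin{subequations}
\begin{align}
\D[\bZ|\Omega]&\le\D[\bA,\bO|\Omega],\label{EQ:anchor_a}\\
\D[\bW|\Omega,\bA]&\le\D[\bZ|\Omega]+H(\bA|\Omega).\label{EQ:anchor_b}
\end{align}
\end{subequations}
\end{lemma}

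The proof is in Appendix \ref{APP:anchor}. The use of public randomness in \eqref{EQ:anchor} is reminiscent of the quantum channels of Smith and Smolin \cite{SmithSmolin}. A different gadget, which fixes the input marginal of a broadcast channel, appears in \cite{HLL}.

\subsection{A Tight SS-Capacity Result and Comparison to the Benchmark}

Let $p_S$ take values in the positive multiples of $1/g$, and set $\mathcal{W}=\mathcal{S}$ and $r=p_S$. Fix $\theta\in(0,1)$ and $N\ge23g^\theta/(1-\theta)$. The eavesdropper observes \eqref{EQ:anchor}. The receiver observes
\begin{equation}
Y=\begin{cases}(A,1,S)&\text{with probability }\theta,\\ (A,0,W)&\text{with probability }1-\theta.\end{cases}
\end{equation}

\begin{proposition}[SS-Capacity and Gap to the Benchmark]\label{PROP:swap}
For this channel,
\begin{equation}\label{EQ:swap}
\CS=R_2=\ln N+\theta(1-\theta)H(S),\qquad \RG=\ln N.
\end{equation}
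If $p_S$ is not uniform, then $\frac1n\RG(\K^n)<\CS$ for every $n$.
\end{proposition}

The proof is in Appendix \ref{APP:swap}. Capacity is achieved by pairing the slots and sending, as the $W$ input of each slot, the state of its partner.

\begin{remark}[Size of the Gap]
Let $p_S$ have one atom of mass $2/g$ and $g-2$ atoms of mass $1/g$, and let $N=\lceil23g^\theta/(1-\theta)\rceil$. As $g\to\infty$, we get $\CS-\RG\to\infty$ and $\CS/\RG\to2-\theta$. Here $\theta$ can be arbitrarily small. The rates of \cite{CHV,PER,Bunin} are at most $\RG$, so they fall short by at least as much.
\end{remark}

\subsection{A Channel that Singles Out the Integers}

Fix $\pi\in(0,1)$ and $p\in(0,\frac14]$. The channel $\K_{\pi,p}$ is defined as follows.
\begin{itemize}
\item The state is $S\in\{0,1,\bot\}$. It is \emph{active}, meaning $S\ne\bot$, with probability $\pi$, and an active state is $\mathrm{Ber}(\pi)$. Let $F$ be the indicator that $S$ is active.
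\item The input is $X=(A,W)\in[N]\times\{0,1\}$ with $N=368$.
\item The receiver observes $(A,O,T)$. Here $O$ is the $\frac12$-thinning of $W$. If $S$ is active then $T$ is the $p$-thinning of $S$, and otherwise $T=\bot$.
\item The eavesdropper observes $(Z,F)$, where $Z$ is given by \eqref{EQ:anchor} with $g=2$ and $r$ uniform.
\end{itemize}
All channel noises are independent. The alphabets do not depend on $(\pi,p)$, and we have not tried to make them small. The channel is the product of a source and a stateless WTC, so Theorem \ref{TM:noformula} also holds for this subclass, which was studied in \cite{PER}.

\begin{proposition}[Slope of the SS-Capacity]\label{PROP:slope}
Let $\eta=\log_2(4/3)$. For every $\pi\in(0,1)$,
\begin{equation}\label{EQ:slope}
\gamma(\pi)\triangleq\limsup_{p\downarrow0}\frac{\CS(\K_{\pi,p})-\ln N}{p}\ \le\ \eta\,\pi^2\ln\frac1\pi,
\end{equation}
with equality if and only if $\log_2(1/\pi)$ is an integer.
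\end{proposition}

The proof is in Section \ref{SEC:proof2}. When $\pi=2^{-\kappa}$ with $\kappa$ an integer, the encoder arranges for each active state to be the indicator that $\kappa$ particular $W$ inputs are all zero. The main work is to show that no code, of any length, can imitate a fractional $\kappa$.

\section{Proof of Theorem \ref{TM:bound}}\label{SEC:proof1}

We build auxiliary random variables for $\K^n$ and apply \eqref{EQ:GCP}. Fix an admissible $q$ and put $h(O)=\frac1kH(O^k|U,V)$. Since $h(O)=H(O|U,\tilde V)-\Gamma(O)$,
\begin{equation}\label{EQ:Rk_alt}
R_k(q)=\min\Big\{H(Y|U)-H(Z|U)-h(Y)+h(Z),\ H(Y)-H(S)-h(Y)+h(S)\Big\}.
\end{equation}

\textbf{Template:} Let $n=kb$. Draw $b$ independent copies of $(U,V,S^k,X^k)\sim q$, and let $\bL$ be the list of their labels $(U,V)$. Concatenate the copies, repeating each $U$ a total of $k$ times, to get $\hat\bG=(\hat U_i,\hat S_i,\hat X_i)_{i\in[n]}$. Independently, draw $\bG=(U_i,S_i,X_i)_{i\in[n]}$ i.i.d.\ according to $q_{U,S,X}$. By \eqref{EQ:average}, $\bS\sim p_S^n$. Let $(\bY,\bZ)$ be the channel outputs for $\bG$.

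\textbf{Matching:} Choose $\Pi$ uniformly among the permutations of $[n]$ that minimize $|\{i:G_{\Pi(i)}\ne\hat G_i\}|$. The minimum is $n$ times the total variation between the empirical distributions of $\bG$ and $\hat\bG$. Both converge to $q_{U,S,X}$, so the expected number of mismatches is $o(n)$. The law of $\bG$ is invariant under permutations, so $\Pi$ is uniform and independent of $(\bL,\hat\bG)$.

Set $(\hat Y_i,\hat Z_i)=(Y_{\Pi(i)},Z_{\Pi(i)})$ at matched positions. At the others, draw $(\hat Y_i,\hat Z_i)$ afresh from the channel with input $(\hat S_i,\hat X_i)$. Then $(\bL,\hat\bG,\hat\bY,\hat\bZ)$ is independent of $\Pi$ and consists of $b$ independent blocks with the law used in \eqref{EQ:Rk}.

\textbf{Rate Evaluation:} Take $U'=\bU$ and $V'=(\bU,\Pi,\bL)$. Write $\bO^\Pi=(O_{\Pi(i)})_{i\in[n]}$. For $O\in\{S,Y,Z\}$,
\begin{equation}
H(\bO|U',V')=H(\bO^\Pi|\bU^\Pi,\Pi,\bL)\stackrel{(a)}{=}H(\hat\bO|\Pi,\bL)+o(n)\stackrel{(b)}{=}nh(O)+o(n),
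\end{equation}
where (a) uses F2 and the fact that $\hat\bU$ is a function of $\bL$, and (b) uses the independence of $\Pi$. Since $\bG$ is i.i.d., $H(\bO)=nH(O)$ and $H(\bO|U')=nH(O|U)$. In particular, $I(U';\bY)\ge I(U';\bS)$, so $(U',V')$ is admissible in \eqref{EQ:GCP}. Comparing with \eqref{EQ:Rk_alt} gives $\RG(\K^n)\ge nR_k(q)-o(n)$. By \eqref{EQ:regularized}, $\CS\ge R_k(q)$.

\textbf{Comparison and Cardinalities:} For $k=1$, every $\Gamma$ vanishes and $R_1=\RG$. For general $k$, take $V=V^k$ with the triples $(V_i,S_i,X_i)$ i.i.d.\ given $U$. Then \eqref{EQ:Rk_alt} reduces to its value for $k=1$, so $R_k\ge R_1$.

For each value of $U$, apply Carath\'eodory's theorem to $V$, preserving the conditional law of $(S,X)$ and the conditional values of $h(Y)-h(Z)$ and $h(Y)-h(S)$. Then apply it to $U$, preserving these three quantities together with $H(Y|U)-H(Z|U)$ and $H(Y|U)-H(S|U)$. Only the difference of $H(Y|U)-H(Z|U)$ and $h(Y)-h(Z)$ enters \eqref{EQ:Rk_alt}, so these two count as one constraint. This gives the stated bounds, and the maximum is attained by compactness.

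\section{Proof of Theorem \ref{TM:noformula}}\label{SEC:proof2}

Wilkie's theorem \cite{Wilkie} implies that every subset of $\mathbb{R}$ definable in the real exponential field is a finite union of points and intervals. Suppose that $\CS$ were a finite-letter formula on the alphabets of $\K_{\pi,p}$. The entries of $\K_{\pi,p}$ are polynomials in $(\pi,p)$, and a limit superior can be written with quantifiers. Hence $\{\pi\in(0,1):\gamma(\pi)=\eta\pi^2\ln(1/\pi)\}$ would be definable. By Proposition \ref{PROP:slope}, this set is $\{\frac12,\frac14,\frac18,\ldots\}$, a contradiction.

It remains to prove Proposition \ref{PROP:slope}. Define
\begin{equation}
\varphi(\lambda)\triangleq\lambda\ln\frac\lambda\pi-\lambda+\pi\quad(0\le\lambda\le1),\qquad\varphi_*\triangleq\pi\ln\frac1\pi.
\end{equation}
A $\mathrm{Ber}(\pi)$ variable $S$ has $\E\varphi(S)=\varphi_*$. Applying $x-y\le x\ln\frac xy\le x-y+\frac{(x-y)^2}{y}$ with $x=1-t\lambda$ and $y=1-t\pi$ gives
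\begin{equation}\label{EQ:weak}
t\varphi(\lambda)\le\dd(t\lambda\|t\pi)\le t\varphi(\lambda)+2t^2,\qquad0<t\le\tfrac12.
\end{equation}

\textbf{Achievability for Integers:} Let $\pi=2^{-\kappa}$ with $\kappa\ge1$ an integer. Apply Theorem \ref{TM:bound} with $k=2^\kappa\ge\kappa+1$. Let $A^k$ and $W^k$ be uniform and independent, let $U$ be constant, and let $V=A^k$. Put $S_2=\cdots=S_k=\bot$, and let $S_1$ be the indicator that $W_2=\cdots=W_{\kappa+1}=0$. Then \eqref{EQ:average} holds, and each $X_i$ is uniform and independent of $S_i$.

The mutual information of $\tilde V$ with the receiver's output is $\ln N+H(F)$. With the eavesdropper's output, and with the state, it is $H(F)$. The only nonzero $\Gamma$ term is the receiver's, which equals $\frac1kI(T_1;O^k)$. The posterior $\Lambda=\PP(S_1=1|O^k)$ has mean $\pi$ and takes only the values $0$ and $\pi(4/3)^\kappa=\pi^{1-\eta}$. Hence $\E\varphi(\Lambda)=\eta\varphi_*$, and by \eqref{EQ:weak},
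\begin{equation}\label{EQ:achieve}
\CS(\K_{\pi,p})\ge\ln N+\pi\,\E\,\dd(p\Lambda\|p\pi)\ge\ln N+p\,\eta\pi\varphi_*.
\end{equation}

\textbf{Poisson Representation:} Given $\bW\in\{0,1\}^n$, draw for each $i$ a Poisson process on $[0,1]$ of intensity $\ln2$, conditioned to be empty if $W_i=0$ and nonempty if $W_i=1$. Given $\bW$, these processes are independent of each other and of all other variables. For a finite union of intervals $\cR\subseteq[0,1]$ of length $|\cR|$, let $O_i^\cR$ indicate that the $i$th process has a point in $\cR$.

Then $\bO^\cR$ is the $(2-2^{1-|\cR|})$-thinning of $\bW$. For $|\cR|=\eta$ this is the receiver's channel. Under the reference distribution $\bW$ is uniform and the processes are unconditioned, so disjoint sets give independent vectors.

\begin{lemma}[Convexity]\label{LEM:convex}
Let $\Xi$ be independent of the Poisson processes given $\bW$.
\begin{enumerate}
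\item If $\cR_1,\ldots,\cR_m\subseteq\cR$, then the law of $(\bO^{\cR_1},\ldots,\bO^{\cR_m})$ given $(\bO^\cR,\Xi)$ is the reference conditional law given $\bO^\cR$.
\item The function $\Psi(\alpha)=\D[\bO^\cR|\Xi]$, where $|\cR|=\alpha$, is convex on $[0,1]$, with $\Psi(0)=0$ and $\Psi(1)=\D[\bW|\Xi]$. In particular, $\Psi(\alpha)\le\alpha\D[\bW|\Xi]$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
If $O_i^\cR=0$, all the finer indicators vanish, and if $O_i^\cR=1$, then $W_i=1$. In both cases $W_i$ gives no further information about them, which proves part 1. For part 2, take disjoint sets $\cR_1,\cR_2,\cR_3$ of lengths $\delta,\alpha,\delta$. By part 1 and \eqref{EQ:rules},
\begin{equation*}
\Psi(\alpha+2\delta)-\Psi(\alpha+\delta)=\D[\bO^{\cR_3}|\Xi,\bO^{\cR_1},\bO^{\cR_2}]\ge\D[\bO^{\cR_3}|\Xi,\bO^{\cR_2}]=\Psi(\alpha+\delta)-\Psi(\alpha).
\end{equation*}
Since $\Psi$ is continuous, it is convex.
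\end{IEEEproof}

The following lemma is the core of the converse. Its proof is in Appendix \ref{APP:rigid}.

\begin{lemma}[Rigidity]\label{LEM:rigid}
Fix $\pi\in(0,1)$. Consider a sequence of triples $(\Omega,\bS,\bW)$, where $\Omega$ takes finitely many values, $\bS\sim\mathrm{Ber}(\pi)^\ell$, $\bW\in\{0,1\}^n$ and $\ell\le n=O(\ell)$. Suppose that
\begin{equation}\label{EQ:hyp1}
I(\Omega;\bS)+\D[\bW|\Omega]=o(\ell).
\end{equation}
Let $\Lambda_j^\cR=\PP(S_j=1|\Omega,\bO^\cR)$, and suppose that for every $\cR$,
\begin{equation}\label{EQ:hyp2}
\liminf\ \frac1\ell\sum_{j=1}^\ell\E\varphi(\Lambda_j^\cR)\ge|\cR|\varphi_*.
\end{equation}
Then $\log_2(1/\pi)$ is an integer.
\end{lemma}

\textbf{Upper Bound:} If $W\sim\mathrm{Ber}(x)$, Pinsker's inequality and the $\chi^2$ bound give
\begin{equation*}
\D[O]\ge\tfrac18(2x-1)^2\ge\tfrac18\D[W].
\end{equation*}
Since $N=368\ge23\cdot8\cdot2^{7/8}$, Lemma \ref{LEM:anchor} applies with $c=\frac18$.

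Consider a code of length $n$ and rate $R$ with a uniform message. Let $n\delta$ be the sum of $H(M|\bY)$ and the leakage. Both terminals know $\bF$, which is independent of $M$, so
\begin{equation}\label{EQ:fano}
nR\le I(M;\bY|\bF)-I(M;\bZ|\bF)+n\delta.
\end{equation}
Condition on $\bF=\mathbf{f}$, and let $\ell$ be the number of active slots. From now on $\bS$ and $\bT$ contain only the active entries. Thus $\bS\sim\mathrm{Ber}(\pi)^\ell$ is independent of $M$, and $\bT$ is its $p$-thinning. Define
\begin{equation*}
\Omega=(M,\bA),\qquad h=H(\bA|M),\qquad d=\D[\bW|\Omega],\qquad\mu=\max\{h,d\},
\end{equation*}
and let $\Psi$ be the function of Lemma \ref{LEM:convex} with $\Xi=(\Omega,\bT)$. Then
\begin{align}
I(M;\bA,\bO,\bT)-I(M;\bZ)&\stackrel{(a)}{\le}\D[\bA,\bO,\bT|M]-\D[\bZ|M]\nonumber\\
&\stackrel{(b)}{=}n\ln N-h+I(\bT;\Omega)+\Psi(\eta)-\D[\bZ|M]\nonumber\\
&\stackrel{(c)}{\le}n\ln N-(1-p)h-\max\{d-h,0\}+\Psi(\eta)\nonumber\\
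&\stackrel{(d)}{\le}n\ln N-\tfrac34\mu+\Psi(\eta),\label{EQ:percode}
\end{align}
where:\\
(a) uses \eqref{EQ:rule1} and $\D[\bA,\bO,\bT]\ge\D[\bZ]$, which follows from \eqref{EQ:anchor_a};\\
(b) uses \eqref{EQ:rules};\\
(c) uses \eqref{EQ:anchor_b} and $I(\bT;\Omega)\le pI(\bS;\Omega)\le ph$, which follows from F1;\\
(d) holds because $p\le\frac14$.

Put $b_p=p\varphi_*+2p^2$. By \eqref{EQ:weak}, $I(\bS;\bT)\le\ell b_p$, and so
\begin{equation}\label{EQ:psi1}
\Psi(1)=d+I(\bW;\bT|\Omega)\le\mu+\ell b_p.
\end{equation}
Since $\Psi(\eta)\le\eta\Psi(1)$ and $\eta<\frac12$,
\begin{equation}\label{EQ:Delta}
\Delta_{\mathbf{f}}\triangleq\eta\ell b_p+\tfrac34\mu-\Psi(\eta)\ge\tfrac14\mu\ge0.
\end{equation}
Averaging \eqref{EQ:percode} over $\mathbf{f}$ and using \eqref{EQ:fano} gives
\begin{equation}\label{EQ:upper}
R\le\ln N+\eta\pi b_p-\tfrac1n\E\Delta_\bF+\delta.
\end{equation}
This proves the inequality in \eqref{EQ:slope}. Together with \eqref{EQ:achieve}, it proves equality when $\log_2(1/\pi)$ is an integer.

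\textbf{Equality Forces an Integer:} Suppose that equality holds in \eqref{EQ:slope}. Then there are a sequence $p\to0$ and, for each $p$, an arbitrarily long code with $R\ge\ln N+p\eta\pi\varphi_*-o(p)$ and $\delta=o(p)$. All asymptotics below are along this sequence.

By \eqref{EQ:upper}, $\E\Delta_\bF=o(np)$. For long enough codes, $\PP(\ell\ge\pi n/2)\ge\frac12$. We can therefore fix $\mathbf{f}$ with $\ell\ge\pi n/2$ and $\Delta_{\mathbf{f}}=o(\ell p)$. Now \eqref{EQ:psi1} and \eqref{EQ:Delta} give
\begin{equation*}
\mu=o(\ell p),\qquad\Psi(\eta)\ge\eta\ell p\varphi_*-o(\ell p),\qquad\Psi(1)\le\ell p\varphi_*+o(\ell p).
\end{equation*}
Convexity, applied to the points $0,\eta,\alpha$ when $\alpha\ge\eta$ and to $\alpha,\eta,1$ when $\alpha<\eta$, yields
\begin{equation}\label{EQ:allalpha}
\Psi(\alpha)\ge\alpha\ell p\varphi_*-o(\ell p)\qquad\text{for every }\alpha\in[0,1].
\end{equation}

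Let $\bT'$ be a second, independent $p$-thinning of $\bS$. Put $\Omega^*=(\Omega,\bT')$ and $\Lambda_j^\cR=\PP(S_j=1|\Omega^*,\bO^\cR)$. Then
\begin{align*}
\Psi(|\cR|)&=\D[\bO^\cR|\Omega]+I(\bO^\cR;\bT|\Omega)\le d+\sum_jI(T_j;\Omega,T^{j-1},\bO^\cR)\\
&\stackrel{(a)}{\le}d+\sum_jI(T_j;\Omega^*,\bO^\cR)\stackrel{(b)}{\le}d+p\sum_j\E\varphi(\Lambda_j^\cR)+2\ell p^2.
\end{align*}
In (a), the first $j-1$ entries of $\bT'$ replace $T^{j-1}$ without changing the joint law, and the remaining entries are then added. Step (b) is \eqref{EQ:weak}. With \eqref{EQ:allalpha}, this gives \eqref{EQ:hyp2} for $\Omega^*$. Finally, $I(\Omega^*;\bS)\le h+\ell b_p$ and $\D[\bW|\Omega^*]\le d+\ell b_p$, so \eqref{EQ:hyp1} holds too. By Lemma \ref{LEM:rigid}, $\log_2(1/\pi)$ is an integer. This completes the proofs of Proposition \ref{PROP:slope} and Theorem \ref{TM:noformula}.

\section{Summary and Concluding Remarks}\label{SEC:summary}

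We improved the GCP lower bound for the SD-WTC with non-causal encoder CSI by letting the codeword select a grouping of the time slots. The new bound is tight on a class of channels where the GCP bound loses a factor approaching 2 and none of its finite extensions is tight. We also showed that the capacity has no finite-letter formula, even when the state and the channel are independent components. The supremum in \eqref{EQ:regularized} therefore cannot be replaced by any finite-dimensional entropic optimization.

Two questions remain open. We do not know whether $\CS$ can be approximated to a given accuracy by an algorithm, and we do not know whether the ratio $\CS/\RG$ is bounded.

\appendices

\section{Proof of Lemma \ref{LEM:anchor}}\label{APP:anchor}

Given $\bA$, the output $\bZ$ is equivalent to the independent uniform masks together with $\tilde\bW$. Moreover, $\tilde\bW$ is uniform on the cell named by $\bW$. Hence
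\begin{equation*}
\D[\bW|\Omega,\bA]=\D[\bZ|\Omega,\bA]=\D[\bZ|\Omega]+I(\bZ;\bA|\Omega),
\end{equation*}
which gives \eqref{EQ:anchor_b}.

For \eqref{EQ:anchor_a}, put $\Xi_i=(\Omega,A^{i-1},O^{i-1},Z_{i+1}^n)$. The telescoping argument of \cite{CK} gives
\begin{equation*}
\D[\bA,\bO|\Omega]-\D[\bZ|\Omega]=\sum_{i=1}^n\Big(\D[A_i,O_i|\Xi_i]-\D[Z_i|\Xi_i]\Big).
\end{equation*}
For a single letter, $\D[A,O]\ge\D[A]+c\,\D[W|A]$. It thus suffices to show that every input distribution satisfies
\begin{equation}\label{EQ:single}
\D[Z]\le\D[A]+c\,\D[W|A].
\end{equation}

Write $x_a=\PP(A=a)$ and $y_a(z)=g\,\PP(\tilde W=z|A=a)$ for $x_a>0$. As in the soft-covering argument of \cite{HouKramer}, Jensen's inequality over $B$ gives
\begin{equation}\label{EQ:jensen}
\D[Z]=\E\ln\sum_{a}x_{a}\,y_{a}(\tilde W+B_A-B_{a})\le\E\ln\big(1-x_A+x_A\,y_A(\tilde W)\big).
\end{equation}
Let $\psi(u)=\ln u-1+1/u\ge0$. Fix $a$, write $x=x_a$ and $y=y_a(\tilde W)\in(0,g]$, and let $\E_a$ denote expectation given $A=a$. We claim that
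\begin{equation}\label{EQ:claim}
\E_a\ln(1-x+xy)\le c\,\E_a\ln y+\psi(Nx).
\end{equation}
Since $\sum_ax_a\E_a\ln y=\D[W|A]$ and $\sum_ax_a\psi(Nx_a)\le\D[A]$, inequalities \eqref{EQ:jensen} and \eqref{EQ:claim} imply \eqref{EQ:single}.

Suppose first that $x>c/2$. The function $1-x+xy_a(\cdot)$ is a density with respect to the uniform distribution. By Gibbs' inequality, the left side of \eqref{EQ:claim} is at most $\E_a\ln y\le c\,\E_a\ln y+(1-c)\ln g$. Also $\psi(Nx)\ge\ln(Nc/2)-1\ge(1-c)\ln g$, so \eqref{EQ:claim} holds.

Now let $x\le c/2$. We show the pointwise bound
\begin{equation}\label{EQ:pointwise}
\ln(1-x+xy)\le c\,\psi(y)+x(1-1/y)+\psi(Nx).
\end{equation}
If $xy\le c/2$, then
\begin{equation*}
\ln(1-x+xy)-x(1-1/y)\le\frac{x(y-1)^2}{y}\le\frac{c\,(y-1)^2}{2y\max\{1,y\}}\le c\,\psi(y).
\end{equation*}
The last step is Taylor's theorem for $y\psi(y)=y\ln y-y+1$. If $xy>c/2$, then $y>1$. The left side of \eqref{EQ:pointwise} is at most $\ln(3xy/c)$, and the right side is at least $c\ln y+\ln(Nx)-2$. So \eqref{EQ:pointwise} holds because $N\ge3e^2y^{1-c}/c$. Finally, since $\E_a[1/y]\le1$,
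\begin{equation*}
\E_a\big[c\,\psi(y)+x(1-1/y)\big]=c\,\E_a\ln y+(c-x)\big(\E_a[1/y]-1\big)\le c\,\E_a\ln y.
\end{equation*}
This proves \eqref{EQ:claim}.

\section{Proof of Proposition \ref{PROP:swap}}\label{APP:swap}

Write $C_*=\ln N+\theta(1-\theta)H(S)$.

\subsection{Direct}

Take $k=2$, $U$ constant, and $V=(A_1,A_2)$ uniform. Let $S_1,S_2$ be i.i.d.\ according to $p_S$ and independent of $V$, and set $W_1=S_2$ and $W_2=S_1$. Then $I(\tilde V;Y)=\ln N$, $I(\tilde V;Z)=I(\tilde V;S)=0$ and $\Gamma(Z)=\Gamma(S)=0$. The two outputs $Y_1,Y_2$ show the same state symbol with probability $2\theta(1-\theta)$, and independent symbols otherwise. Hence $\Gamma(Y)=\theta(1-\theta)H(S)$, and $\CS\ge R_2\ge C_*$.

Taking $V=A$ under the reference distribution, with $U$ constant, gives $\RG\ge\ln N$.

\subsection{Converse}

Consider any admissible $(U,V)$ in \eqref{EQ:GCP} for $\K^n$, and assume without loss of generality that $V$ includes $U$. Let $J_1$ and $J_2$ be the two terms in the minimum.

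The output $Y$ determines $(A,O)$, where $O$ is $W$ erased with probability $\theta$. So Lemma \ref{LEM:anchor} applies with $c=1-\theta$ and gives $\D[\bY|U]\ge\D[\bZ|U]$. By \eqref{EQ:rule1}, for every $\lambda\in[0,1]$,
\begin{equation}\label{EQ:lagrange}
(1-\lambda)J_1+\lambda J_2\le\D[\bY|V]-(1-\lambda)\D[\bZ|V]-\lambda I(V;\bS)-\lambda\D[\bY].
\end{equation}
Put $\Omega=(V,\bA)$ and $h=H(\bA|V)$. We will use
\begin{equation}\label{EQ:two}
I(\bS;\Omega)\le I(V;\bS)+h,\qquad\D[\bW|\Omega]\le\D[\bZ|V]+h,
\end{equation}
the second of which is \eqref{EQ:anchor_b}.

For $n=1$, \eqref{EQ:two} gives
\begin{equation*}
\D[Y|V]=\ln N-h+\theta I(S;\Omega)+(1-\theta)\D[W|\Omega]\le\ln N+\theta I(V;S)+(1-\theta)\D[Z|V].
\end{equation*}
Taking $\lambda=\theta$ in \eqref{EQ:lagrange} shows that $\RG\le\ln N$.

For general $n$, let $\cE$ be the set of slots in which the receiver sees the state, and let $\cE_i=\cE\setminus\{i\}$. Define
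\begin{equation*}
\sigma=I(S_\cE;\Omega|\cE),\qquad\epsilon_1=\theta(1-\theta)^nI(W_1;S_1|\Omega),\qquad\epsilon_2=H(S_\cE|\Omega,\bW,\cE).
\end{equation*}
By \eqref{EQ:rules}, $\D[\bY|V]=n\ln N-h+\sigma+\D[W_{\cE^c}|\Omega,\cE,S_\cE]$. The last term satisfies
\begin{align*}
\D[W_{\cE^c}|\Omega,\cE,S_\cE]&\stackrel{(a)}{=}(1-\theta)\sum_{i=1}^n\D\big[W_i\big|\Omega,\cE_i,S_{\cE_i},W_{[i-1]\setminus\cE}\big]\\
&\stackrel{(b)}{\le}(1-\theta)\sum_{i=1}^n\D\big[W_i\big|\Omega,\cE,S_\cE,W^{i-1}\big]-\epsilon_1\\
&\stackrel{(c)}{=}(1-\theta)\big(\D[\bW|\Omega]+n\theta H(S)-\sigma-\epsilon_2\big)-\epsilon_1,
\end{align*}
where:\\
(a) is the chain rule, since the event $i\notin\cE$ has probability $1-\theta$ and is independent of the variables in the $i$th term;\\
(b) holds because conditioning increases each term, and for $i=1$ the event $\cE=\{1\}$ alone contributes $\epsilon_1$ to the total increase;\\
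(c) uses \eqref{EQ:rules} and $I(\bW;S_\cE|\Omega,\cE)=n\theta H(S)-\sigma-\epsilon_2$.

By F1, $\sigma\le\theta I(\bS;\Omega)$. Combine this with \eqref{EQ:lagrange} and \eqref{EQ:two}, and fix $\lambda\in(\theta^2,\theta)$. We obtain
\begin{equation}\label{EQ:slack}
\min\{J_1,J_2\}\le nC_*-\lambda\D[\bY]-(\lambda-\theta^2)I(V;\bS)-(\theta-\lambda)\D[\bZ|V]-\theta(1-\theta)h-\epsilon_1-(1-\theta)\epsilon_2.
\end{equation}
Thus $\RG(\K^n)\le nC_*$, and \eqref{EQ:regularized} gives $\CS\le C_*$.

\subsection{No Finite Extension Is Tight}

Let $p_S$ be non-uniform, and suppose that $\RG(\K^n)=nC_*$. For a maximizing distribution, every subtracted term in \eqref{EQ:slack} vanishes. Then $\bA$ is a function of $V$. Given $V=v$, both $\bS$ and, by \eqref{EQ:two}, $\bW$ have law $p_S^n$. Since $\epsilon_2=0$, we also have $\bS=f_v(\bW)$ for some map $f_v$.

A map of a finite set that preserves a distribution of full support is a bijection, and it preserves the mass of each point. With $\iota(s)=-\ln p_S(s)$, it follows that $\sum_i\iota(W_i)=\sum_i\iota(S_i)$. Since $\D[\bY]=0$, the variables $W_i$ and $S_j$ are independent for $i\ne j$. Therefore
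\begin{equation*}
n\operatorname{Var}\iota(S)=\operatorname{Cov}\Big(\sum_i\iota(W_i),\sum_j\iota(S_j)\Big)=\sum_i\operatorname{Cov}\big(\iota(W_i),\iota(S_i)\big).
\end{equation*}
Each term on the right is at most $\operatorname{Var}\iota(S)$, which is positive. But $\epsilon_1=0$ makes $W_1$ and $S_1$ independent with law $p_S$ given each $v$, so the first term is zero. This is a contradiction.

\section{Proof of Lemma \ref{LEM:rigid}}\label{APP:rigid}

Let $J$ be uniform on $[\ell]$ and independent of everything else. Write $S=S_J$ and $\Lambda^\cR=\Lambda_J^\cR$, so that $\E\Lambda^\cR=\pi$. We will show that $\Lambda^\cR$ is asymptotically two-valued, compute its correlations, and deduce that a certain kernel is positive semidefinite. A related rigidity for a single Boolean function on a product space is proved in \cite{FLMM} by other means.

\textbf{Step 1 (Side Information of Small Entropy):} Let $\Theta$ be any finite-valued variable with $H(\Theta)=o(\ell)$. It may depend on the Poisson processes. Put $\Omega'=(\Omega,\Theta)$ and $\cG=(J,\Omega')$. We claim that for every $\cR$,
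\begin{equation}\label{EQ:step1}
\E[\Lambda^\cR|\cG]\to\pi,\qquad\E[\varphi(\Lambda^\cR)|\cG]\to|\cR|\varphi_*\qquad\text{in }L^1.
\end{equation}

First, \eqref{EQ:hyp1} also holds for $\Omega'$. Since $\sum_jI(S_j;\Omega')\le I(\bS;\Omega')$, Pinsker's inequality gives
\begin{equation}\label{EQ:prior}
\PP(S=1|\cG)\to\pi\qquad\text{in }L^1.
\end{equation}

Next, given $\Omega'$, the channel from $\bW$ to $\bO^\cR$ need not be memoryless. However, $I(\bO^\cR;\Theta|\Omega,\bS,\bW)\le H(\Theta)$. Apply F3 for each value of $(\Omega',\bS,\bW)$. This gives a vector $\tilde\bO$ which, conditionally on $(\Omega',\bS,\bW)$, is an exact $(2-2^{1-|\cR|})$-thinning of $\bW$, and which differs from $\bO^\cR$ in at most $\sqrt{nH(\Theta)}=o(\ell)$ places on average. By F2, $H(\bO^\cR|\tilde\bO)=o(\ell)$.

Define
\begin{equation*}
\Lambda_j'=\PP(S_j=1|\Omega',\bO^\cR),\qquad\Phi_j=\E[\varphi(\Lambda_j')|\Omega'],\qquad\cJ=\{j:\Phi_j>|\cR|\varphi_*\}.
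\end{equation*}
The set $\cJ$ is a function of $\Omega'$. Fix $t\in(0,\frac12]$, and let $\bT$ be a fresh $t$-thinning of $\bS$, with reference law $\mathrm{Ber}(t\pi)^\ell$. Then
\begin{align*}
t\,\E\sum_{j\in\cJ}\Phi_j&\stackrel{(a)}{\le}\D[T_\cJ|\Omega',\bO^\cR]=\D[T_\cJ|\Omega']+I(T_\cJ;\bO^\cR|\Omega')\\
&\stackrel{(b)}{\le}\D[\tilde\bO|\Omega',T_\cJ]+o(\ell)\\
&\stackrel{(c)}{\le}|\cR|\big(\D[\bW|\Omega']+I(\bW;T_\cJ|\Omega')\big)+o(\ell)\\
&\stackrel{(d)}{\le}|\cR|\,\D[T_\cJ|\Omega',\bS]+o(\ell)\\
&\stackrel{(e)}{\le}t\,|\cR|\varphi_*\,\E|\cJ|+2t^2\ell+o(\ell),
\end{align*}
where:\\
(a) uses \eqref{EQ:weak} and the superadditivity of relative entropy from a product distribution;\\
(b) uses $\D[T_\cJ|\Omega']\le I(\bS;\Omega')=o(\ell)$, $H(\bO^\cR|\tilde\bO)=o(\ell)$ and \eqref{EQ:rule1};\\
(c) is Lemma \ref{LEM:convex}, applied to $\tilde\bO$ with $\Xi=(\Omega',T_\cJ)$;\\
(d) uses \eqref{EQ:hyp1} and $I(\bW;T_\cJ|\Omega')\le I(\bS;T_\cJ|\Omega')$;\\
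(e) uses \eqref{EQ:weak} and \eqref{EQ:prior}.

Hence $\limsup\E\max\{\Phi_J-|\cR|\varphi_*,0\}\le2t$. Since $t$ is arbitrary, this limit is zero. On the other hand, $\Lambda^\cR$ is the conditional mean of $\Lambda_J'$ given $(J,\Omega,\bO^\cR)$, and $\varphi''\ge1$. Therefore
\begin{equation*}
\E\Phi_J\ge\E\varphi(\Lambda^\cR)+\tfrac12\E(\Lambda_J'-\Lambda^\cR)^2.
\end{equation*}
By \eqref{EQ:hyp2}, we conclude that $\Phi_J\to|\cR|\varphi_*$ in $L^1$ and $\Lambda_J'-\Lambda^\cR\to0$ in $L^2$. With \eqref{EQ:prior} and the uniform continuity of $\varphi$, this proves \eqref{EQ:step1}.

\textbf{Step 2 (Wringing):} Let $\cR$ and $\cR'$ be disjoint. We claim that $\Theta$ can be chosen, with $H(\Theta)=o(\ell)$, so that for all continuous functions $u,u'$ on $[0,1]$,
\begin{equation}\label{EQ:step2}
\E\big[u(\Lambda^\cR)u'(\Lambda^{\cR'})\big]=\E\Big[\E[u(\Lambda^\cR)|\cG]\;\E[u'(\Lambda^{\cR'})|\cG]\Big]+o(1).
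\end{equation}

Choose $\epsilon>0$ tending to zero with $\D[\bW|\Omega]\le\epsilon\ell$. Let $L=\lceil1/\epsilon\rceil$, $G_j=\lfloor L\Lambda_j^\cR\rfloor$ and $G_j'=\lfloor L\Lambda_j^{\cR'}\rfloor$. The vectors $\bO^\cR$ and $\bO^{\cR'}$ are independent under the reference distribution, so
\begin{equation*}
I(\bG;\bG'|\Omega)\le I(\bO^\cR;\bO^{\cR'}|\Omega)\le\D[\bO^\cR,\bO^{\cR'}|\Omega]\le\epsilon\ell.
\end{equation*}
We now argue as in \cite{Dueck,Ahlswede}. Start with $\Theta$ empty. While some $j$ has $I(G_j;G_j'|\Omega,\Theta)>\sqrt\epsilon$, append $(G_j,G_j')$ to $\Theta$. By the chain rule, each step reduces $I(\bG;\bG'|\Omega,\Theta)$ by more than $\sqrt\epsilon$. So there are at most $\sqrt\epsilon\,\ell$ steps, and $H(\Theta)\le2\sqrt\epsilon\,\ell\ln(L+1)=o(\ell)$. At the end, $I(G_J;G_J'|\cG)\le\sqrt\epsilon$. Pinsker's inequality and the uniform continuity of $u$ and $u'$ give \eqref{EQ:step2}.

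In particular, \eqref{EQ:step1} and \eqref{EQ:step2} show that
\begin{equation}\label{EQ:disjoint}
\E[\Lambda^\cR\Lambda^{\cR'}]\to\pi^2\qquad\text{for disjoint }\cR,\cR'.
\end{equation}

\textbf{Step 3 (Two-Valued Posteriors):} Let $0<|\cR|<1$ and $v_\cR=\pi^{1-|\cR|}$. We claim that
\begin{equation}\label{EQ:step3}
\operatorname{dist}\big(\Lambda^\cR,\{0,v_\cR\}\big)\to0\qquad\text{in probability.}
\end{equation}
Let $\cR'=[0,1]\setminus\cR$. Abbreviate $\Lambda=\Lambda^\cR$, $\bar\Lambda=\Lambda^{\cR'}$, $v=v_\cR$ and $\bar v=v_{\cR'}$, so that $v\bar v=\pi$. Take $\cG$ from Step 2, and put $Q=\Lambda\bar\Lambda/\pi$.

By \eqref{EQ:disjoint}, $\E Q\to\pi=\E S$. Since $\E[S\ln(\Lambda/\pi)]=\E\varphi(\Lambda)$, and likewise for $\bar\Lambda$, \eqref{EQ:step1} gives
\begin{equation*}
\E[S\ln Q]=\E\varphi(\Lambda)+\E\varphi(\bar\Lambda)-\varphi_*\to0.
\end{equation*}
So $\E[Q-S-S\ln Q]\to0$. The integrand is $Q$ when $S=0$ and $Q-1-\ln Q$ when $S=1$. Hence $Q-S\to0$ in probability. Since $Q$ is bounded,
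\begin{equation}\label{EQ:fourth}
\E[\Lambda^2\bar\Lambda^2]\to\pi^3.
\end{equation}

The continuous function $\chi(\lambda)=\lambda^2/v-\lambda-\lambda\ln(\lambda/v)$ is nonnegative on $[0,1]$ and vanishes only at $0$ and $v$. Let $\xi=\E[\chi(\Lambda)|\cG]\ge0$. We have
\begin{equation*}
\lambda\ln(\lambda/v)=\varphi(\lambda)+\lambda-\pi-\lambda|\cR|\ln(1/\pi),
\end{equation*}
so \eqref{EQ:step1} gives $\E[\Lambda\ln(\Lambda/v)|\cG]\to0$ in $L^1$. Therefore $\E[\Lambda^2|\cG]-v(\pi+\xi)\to0$ in $L^1$. The same holds for $\bar\Lambda$, with $\bar v$ and some bounded $\bar\xi\ge0$. By \eqref{EQ:step2} and \eqref{EQ:fourth},
\begin{equation*}
\pi\,\E\big[(\pi+\xi)(\pi+\bar\xi)\big]\to\pi^3.
\end{equation*}
This forces $\E\xi\to0$, which proves \eqref{EQ:step3}.

\textbf{Step 4 (Correlations):} Let $\mathsf{1}_\cR$ indicate the event $\Lambda^\cR>v_\cR/2$. By \eqref{EQ:step3}, $\Lambda^\cR-v_\cR\mathsf{1}_\cR\to0$ in $L^1$, and so $\E\mathsf{1}_\cR\to\pi^{|\cR|}$.

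If $\cR_1\subseteq\cR_2$, then part 1 of Lemma \ref{LEM:convex} gives $\E[\Lambda^{\cR_2}|J,\Omega,\bO^{\cR_1}]=\Lambda^{\cR_1}$. Hence $\E[\Lambda^{\cR_2}(1-\mathsf{1}_{\cR_1})]=\E[\Lambda^{\cR_1}(1-\mathsf{1}_{\cR_1})]\to0$, and therefore
\begin{equation}\label{EQ:monotone}
\E\big[\mathsf{1}_{\cR_2}(1-\mathsf{1}_{\cR_1})\big]\to0.
\end{equation}

Now let $\cR$ and $\cR'$ be such that $\cR$, $\cR'\setminus\cR$ and $\cR\cup\cR'$ have lengths in $(0,1)$. By \eqref{EQ:monotone},
\begin{equation*}
\E\mathsf{1}_{\cR\cup\cR'}-o(1)\le\E[\mathsf{1}_\cR\mathsf{1}_{\cR'}]\le\E[\mathsf{1}_\cR\mathsf{1}_{\cR'\setminus\cR}]+o(1).
\end{equation*}
The left side tends to $\pi^{|\cR\cup\cR'|}$. By \eqref{EQ:disjoint}, the right side tends to $\pi^2/(v_\cR v_{\cR'\setminus\cR})$, which is the same number. Multiplying by $v_\cR v_{\cR'}$ gives
\begin{equation}\label{EQ:step4}
\E[\Lambda^\cR\Lambda^{\cR'}]\to\pi^{2-|\cR\cap\cR'|}.
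\end{equation}

\textbf{Step 5 (Positivity):} Put $\kappa=\log_2(1/\pi)$. For $\rho\in(0,1)$, let $g_\rho=\E[\Lambda^\cR|J,\Omega,\bW]$ with $|\cR|=\log_2(1+\rho)$. This depends on $\cR$ only through its length.

Given $\rho,\rho'\in(0,1)$, possibly equal, choose intervals with
\begin{equation*}
|\cR|=\log_2(1+\rho),\qquad|\cR'|=\log_2(1+\rho'),\qquad|\cR\cap\cR'|=\log_2(1+\rho\rho').
\end{equation*}
They fit in $[0,1]$, and Step 4 applies to them, because $(1+\rho)(1+\rho')<2(1+\rho\rho')$. For each $i$,
\begin{equation*}
\PP\big(O_i^\cR=O_i^{\cR'}=0\,\big|\,W_i=1\big)=\frac{2(1+\rho\rho')}{(1+\rho)(1+\rho')}-1=\frac{1-\rho}{1+\rho}\cdot\frac{1-\rho'}{1+\rho'}.
\end{equation*}
The right side is the product of the two marginal probabilities. So $\bO^\cR$ and $\bO^{\cR'}$ are independent given $(J,\Omega,\bW)$, and \eqref{EQ:step4} becomes
\begin{equation*}
\E[g_\rho\,g_{\rho'}]=\E[\Lambda^\cR\Lambda^{\cR'}]\to\pi^2(1+\rho\rho')^\kappa.
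\end{equation*}
A limit of Gram matrices is positive semidefinite. Hence $(1+\rho\rho')^\kappa$ is a positive semidefinite kernel on $(0,1)$.

This forces $\kappa$ to be an integer \cite{FH}; we include the short argument. Suppose that $\kappa$ is not an integer, and let $m=\lfloor\kappa\rfloor+2$, so that $\binom\kappa m<0$. For $a=0,\ldots,m$, put $\rho_a=(a+1)s$ and $c_a=(-1)^{m-a}\binom ma$. Then $\sum_ac_a\rho_a^i$ vanishes for $i<m$ and equals $m!\,s^m$ for $i=m$. As $s\downarrow0$,
\begin{equation*}
\sum_{a,b}c_ac_b(1+\rho_a\rho_b)^\kappa=\sum_{i\ge0}\binom\kappa i\Big(\sum_ac_a\rho_a^i\Big)^2=\binom\kappa m(m!)^2s^{2m}+O(s^{2m+2}).
\end{equation*}
This is negative for small $s$, a contradiction.

\end{document}
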